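\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\title{The Strongest Undirected Amplifiers for the Moran Process:\\ Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process on a graph, a mutant of fitness $r>1$ appears at a uniformly random vertex, and its descendants either take over the graph or die out. For fixed $r$, the least extinction probability of an $n$-vertex undirected graph is known to have order $n^{-1/3}$. We determine it asymptotically, including the leading constant, for all $1<r\le 6/5$: it is
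\[
   \frac{3+o(1)}{\big(r(r-1)^2\,n\big)^{1/3}},
\]
and it is attained by a clique with pendant leaves. The fitness may depend on $n$, provided that $(r-1)\sqrt n\to\infty$, which is exactly the condition under which the extinction probability can tend to $0$. The construction achieves this value for every bounded $r$. Some restriction on $r$ is nevertheless needed for optimality: for every fixed $r\geq4$, a bipartite graph does strictly better.
\end{abstract}

\section{Introduction}

The Moran process~\cite{moran} describes how a mutation spreads in a population of constant size. In the version of Lieberman, Hauert and Nowak~\cite{lhn}, the individuals occupy the vertices of a connected graph $G$. Mutants have fitness $r>1$ and all others have fitness $1$. At each step an individual is drawn with probability proportional to its fitness, and its offspring replaces a uniformly random neighbor. Starting from one mutant at a uniformly random vertex, the process ends in \emph{fixation} or in \emph{extinction}. We write $\zeta_G(r)$ for the probability of extinction, and $\zeta^*_n(r)$ for its minimum over all connected simple undirected graphs on $n$ vertices.

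On large regular graphs $\zeta_G(r)$ is close to $1/r$, and on large stars it is close to $1/r^2$. A family of graphs on which it tends to $0$ is a \emph{strong amplifier}. Undirected strong amplifiers were found independently by Giakkoupis~\cite{gia} and by Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister~\cite{incub}. For $0<\eps\le1$, Giakkoupis constructed graphs on $\Theta(n)$ vertices with extinction probability $O(\eps^{-1}n^{-1/3}\log n)$ for $r\geq1+\eps$. He also proved that $\zeta_n^*(r)=\Omega(r^{-5/3}n^{-1/3}\log^{-4/3}n)$. Goldberg et al.\ showed, for fixed $r>1$, that
\begin{equation}\label{eq:known}
   \frac1{42\,r^{4/3}n^{1/3}}<\zeta_n^*(r)\le\frac{71}{(r(r-1)^2n)^{1/3}},
\end{equation}
where the upper bound holds for infinitely many $n$. To our knowledge these are the best published bounds. They settle the exponent of $n$, but they give neither the asymptotic value of $\zeta_n^*(r)$ nor a graph that attains it. For instance, at $r=1.1$ they place $n^{1/3}\zeta_n^*(r)$ between $0.02$ and $320$.

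\subsection{Our Contribution}

We find the asymptotic value for all $r\le6/5$. Our amplifier is a clique in which some of the vertices carry pendant leaves.

\begin{theorem}\label{thm:amp}
Let $r=r(n)>1$ be bounded, with $(r-1)^2n\to\infty$. There are graphs $A_{n,r}$ on exactly $n$ vertices such that
\[
   \zeta_{A_{n,r}}(r)\le\frac{3+o(1)}{(r(r-1)^2n)^{1/3}}.
\]
\end{theorem}

Our main result is that, for $r\le 6/5$, no graph improves on this by any constant factor.

\begin{theorem}\label{thm:opt}
Let $1<r=r(n)\le6/5$, with $(r-1)^2n\to\infty$. Then
\[
   \zeta_n^*(r)=\frac{3+o(1)}{(r(r-1)^2n)^{1/3}}.
\]
\end{theorem}

Thus $n^{1/3}\zeta_n^*(1.1)\to13.48\ldots$. Theorem~\ref{thm:opt} reaches all the way down to the threshold for strong amplification. Indeed, suppose that $(r-1)^2n$ stays bounded while $\zeta_n^*(r)\to0$ along a subsequence. The extinction probability is non-increasing in $r$~\cite{absorb}, so raising $r$ until $(r-1)^2n$ tends to infinity slowly enough would contradict the theorem. Hence strong amplification is possible if and only if $r-1\gg n^{-1/2}$. The guarantee in~\cite{gia} requires $r-1\gg n^{-1/3}\log n$.

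One would like the formula of Theorem~\ref{thm:opt} to hold for every $r>1$. This is false.

\begin{theorem}\label{thm:large}
For every fixed $r\geq4$ and all large $n$, we have $\zeta_n^*(r)\le5.6\,r^{-4/3}n^{-1/3}$.
\end{theorem}

For comparison, $3(r(r-1)^2)^{-1/3}\geq5.76\,r^{-4/3}$ when $r\geq4$. We do not determine the leading constant for any $r>6/5$.

All three proofs use test functions of the form $\prod_{v\in S}q_v$, where $S$ is the set of mutants. For Theorem~\ref{thm:opt}, we show that on every nearly extremal graph the extinction probabilities are bounded below, up to small errors, by a solution of the equations of a branching process. Most vertices then behave like leaves that depend on a small core. A sharp inequality (Lemma~\ref{lem:core}) limits how many such leaves a core can support.

\subsection{Other Related Work}

The arrangement of leaves, hubs and a dense core comes from~\cite{gia,incub}. In particular, a dense incubator of~\cite{incub} consists of stars whose centers are joined to every vertex of a clique. Our graph differs in that the centers belong to the clique, and in the sizes of the parts. Product martingales were used to compute fixation probabilities on symmetric graphs by Monk, Green and Paulin~\cite{monk}. Exponential potentials for general graphs appear in~\cite[Lemma~6]{gia} and~\cite{phase}. Branching approximations for structured populations are classical; see, e.g., Barton~\cite{barton}. The truncation in Sec.~\ref{sec:flow} is a discrete form of a standard device from the theory of elliptic equations.

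Stronger amplification is possible on directed graphs~\cite{mega} and on weighted graphs with self-loops~\cite{pav}. Undirected suppressors are studied in~\cite{gia,phase}.

\paragraph{Road-map:} Sec.~\ref{sec:prelim} collects notation and known facts. Sec.~\ref{sec:amp} contains the two constructions. Theorem~\ref{thm:opt} is proved in Sec.~\ref{sec:lower}, and Sec.~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps=r-1$, $x_+=\max\{x,0\}$, and $G=(V,E)$ is a connected graph on $n\geq2$ vertices. Let $\Gamma_v$ be the neighborhood of $v$, let $d_v=|\Gamma_v|$, and let $\vol(A)=\sum_{v\in A}d_v$. The \emph{temperature} of $v$ is $T_v=\sum_{u\in\Gamma_v}1/d_u$. We often use the identity
\[
   \sum_v\frac1{d_v}\sum_{u\in\Gamma_v}f_u=\sum_uf_uT_u .
\]
Let $\zeta_v$ be the extinction probability when the initial mutant is $v$, so that $\zeta=\zeta_G(r)=\frac1n\sum_v\zeta_v$.

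We use two known results. First, from any initial state the expected number of steps to absorption is at most $rn^4/\eps$~\cite{approx}. Second, by~\cite[Claim~12]{gia}, every vertex $u$ satisfies
\[
   (1/\zeta_u-1)\,T_u\le\frac r{d_u}\sum_{v\in\Gamma_u}\frac{2r}{2r+T_v-1/d_u}.
\]
Each summand is at most $1$, and also at most $2r/(r+T_v)$. Therefore
\begin{equation}\label{eq:apriori}
   \zeta_u\geq\frac{T_u}{r+T_u},\qquad
   \sum_u(1/\zeta_u-1)\,T_u\le2r^2\sum_v\frac{T_v}{r+T_v}\le2r^2n\zeta .
\end{equation}

A \emph{profile} assigns a number $q_v\in[0,1]$ to each vertex. Given a profile, we write
\[
   p_v=1-q_v,\qquad z_v=p_v/q_v,\qquad g_v=z_vd_v,\qquad P_v=\sum_{u\in\Gamma_v}p_u,\qquad q(A)=\sum_{v\in A}q_v,
\]
where $z_v$ and $g_v$ are used only if $q_v>0$. Note that $z_v-rp_v=p_v(z_v-\eps)$. A superscript restricts a sum over neighbors to a set, as in $d_v^A$, $T_v^A$ and $P_v^A$.

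Let $\Psi(S)=\prod_{v\in S}q_v$. If $S$ is the set of mutants and $\Psi(S)>0$, the expected change of $\Psi$ in one step is $\Psi(S)/(n+\eps|S|)$ times
\begin{equation}\label{eq:drift}
   \sum_{u\in S}\ \sum_{v\in\Gamma_u\setminus S}\Big(\frac{z_u}{d_v}-\frac{rp_v}{d_u}\Big)
   =\sum_{u\in S}\Big(z_uT_u-\frac{rP_u}{d_u}\Big)-\sum_{v\in S}\frac1{d_v}\sum_{u\in\Gamma_v\cap S}(z_u-rp_u).
\end{equation}
We call \eqref{eq:drift} the \emph{drift} at $S$, and the inner sum on its left side the \emph{contribution} of $u$.

\section{Strong Amplifiers}\label{sec:amp}

Let
\[
   m=\Big(\frac{n^2}{r\eps^2}\Big)^{1/3},\qquad c=\lceil(r+1)m\rceil,\qquad k=\lceil\eps m/r\rceil .
\]
The graph $A_{n,r}$ has a clique on $c$ vertices, $k$ of which are called \emph{hubs}. The other $n-c$ vertices of the graph are leaves, shared among the hubs as evenly as possible. We will see that the leaves contribute about $m$ to $\sum_v\zeta_v$, and the clique about $2m$. The analysis rests on the next lemma.

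\begin{lemma}\label{lem:super}
Suppose that all $q_v$ are positive, and that the drift at $S$ is at most $0$ whenever $\Psi(S)>\tau$. Then $\zeta_v\le q_v+\tau rn^4/(\eps\min_uq_u)$ for every $v$.
\end{lemma}
\begin{proof}
In every step, $\Psi$ increases by at most $\tau/\min_uq_u$ in conditional expectation. It starts at $q_v$, is non-negative, and equals $1$ at extinction. Now use the bound on the absorption time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amp}}

Let $W$ be the set of clique vertices that are not hubs, let $w=|W|$, and let $\ell$ be the largest number of leaves at a hub. The hypotheses give $m=o(n)$, $\eps m=\Omega(\sqrt n)$, $\ell\sim n/k\to\infty$ and $\ell=o(c)$. Put $s=cn^{-1/4}$. We use a profile that is constant on $W$, on the hubs ($H$) and on the leaves ($U$):
\[
   q_W=\frac{c-s}{r(w-s)},\qquad z_H=\frac{r(w-s)p_W}{(c+\ell)(\ell+1)},\qquad z_U=r(c-1)p_H .
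\]
Here $(w-s)p_W=\eps(c-s)/r-k\sim\eps m$. It follows that $z_H\to0$ and $z_U\sim r^2\eps m/\ell\sim n/m$.

Suppose that $j=|S\cap W|\le s$. A mutant in $W$ contributes at most
\[
   \frac{z_W(c-j)-rp_W(w-j)}{c-1}\le0,
\]
because $(c-j)/(w-j)\le(c-s)/(w-s)=rq_W$. A mutant hub contributes at most $z_H(\ell+1)-r(w-s)p_W/(c+\ell)=0$. A mutant leaf contributes $0$ if its hub is a mutant, and at most $z_U/(c-1)-rp_H=0$ otherwise. So the drift is at most $0$.

If $j>s$, then $\Psi(S)\le e^{-sp_W}=e^{-\Omega(n^{1/4})}$. Lemma~\ref{lem:super} now gives
\[
   n\zeta\le\frac n{z_U}+k+wq_W+o(1)\sim m+\frac{\eps m}r+\frac{(r+1)m}r=3m .\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:large}}

Let $q_1=2(r+2)/r^3$, $q_2=r/(r+2)$ and $s=1/(r^2p_1)$. These values satisfy
\begin{equation}\label{eq:bip}
   2sz_1=rp_2/2,\qquad z_2/(2s)=rp_1 .
\end{equation}
Take a set $W_1$ of $c=\Theta(n^{2/3})$ vertices, and sets $W_2$ and $H$ of $\lceil sc\rceil$ vertices each. Join $W_1$ completely to $W_2\cup H$. Attach the remaining vertices evenly to $H$ as leaves, so that each vertex of $H$ has at most $\ell\sim n/(sc)$ of them. The temperatures on $W_1$ and $W_2$ tend to $2s$ and $1/(2s)$, respectively.

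Fix a small $\eta>0$. Give the vertices of $W_i$ the value $p=(1-\eta)p_i$. This makes the left sides of \eqref{eq:bip} strictly smaller than the right sides. Let $z_H=(1-\eta)^2rp_1/\ell$, and let $z_U=rcp_H$ on the leaves. Then, for large $n$, every contribution is at most $0$ as long as $|S\cap(W_1\cup W_2)|\le\sqrt n$. In all other states $\Psi(S)=e^{-\Omega(\sqrt n)}$. Since $z_U\sim(1-\eta)^2c^2/n$, Lemma~\ref{lem:super} yields
\[
   n\zeta\le(1+O(\eta))\Big(\frac{n^2}{c^2}+\frac{bc}{r^2}\Big),\qquad\text{where } b=2+\frac4r+\frac{1+q_2}{p_1}.
\]
For $r\geq4$ we have $q_1\le9/(8(r+2))$, so $b\le3+2(r+1)/(r+7/8)<5.06$. The choice $c=\lceil(2r^2n^2/b)^{1/3}\rceil$ gives $\zeta\le(3+O(\eta))(b^2/4)^{1/3}r^{-4/3}n^{-1/3}$, and $3(b^2/4)^{1/3}<5.58$. \qed

\section{Upper Bound for Fixation on General Graphs}\label{sec:lower}

In view of Theorem~\ref{thm:amp}, only the lower bound on $\zeta_n^*(r)$ in Theorem~\ref{thm:opt} remains. It suffices to consider a sequence of graphs with $\zeta\le3(r\eps^2n)^{-1/3}$ along which $\eps$ converges to some $\eps_*\in[0,1/5]$. We speak of \emph{Case A} if $\eps_*>0$, and of \emph{Case B} if $\eps_*=0$.

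We fix a small $\delta>0$ and let $n\to\infty$. Implied constants may depend on $\eps_*$, but they depend on $\delta$ only when we write $O_\delta$. Let
\[
   Z=(\eps^2n)^{1/3},\qquad N=\frac nZ=\frac{Z^2}{\eps^2},\qquad M=\frac Z\delta,\qquad\kappa=\frac{\eps^2}{4r},\qquad\tz_v=\zeta_v+\frac2M .
\]
Then $Z\to\infty$ and $\sum_v\tz_v=n\zeta+2\delta N=O(N)$. Hence the set $R=\{v:\tz_v\geq M^{-1/2}\}$ has $O(N\sqrt M)=o(n)$ elements.

Call $u$ \emph{good} if $\tz_u\le Z^{-0.9}$ and all neighbors of $u$ have degree at least $Z^{1.8}$. Only $O(NZ^{0.9})$ vertices violate the first condition. A vertex that violates only the second has $(1/\zeta_u-1)T_u\geq Z^{-0.9}/2$. So by \eqref{eq:apriori}, all but $o(n)$ vertices are good.

We next define a set $X$, and error terms $e_v$ for $v\in X$.
\begin{itemize}
\item In Case A we have $N=\Theta(Z^2)$. Let $\ell_v=d_v/\tz_v$. By the pigeonhole principle there is a $D\in[Z^{1.6},Z^{1.7}]$ such that
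\begin{equation}\label{eq:gap}
   \sum_{v:\,D\le\ell_v<D\log^2n}\tz_v=o(N).
\end{equation}
Let $X$ consist of all $v$ with $\ell_v\geq D$, together with the good vertices all of whose neighbors have temperature at least $3/\eps$. Let $e_v=2M/D$ if $v\in R$, and $e_v=0$ otherwise. Note that $\sum_ve_v=O(NM^{3/2}/D)=o(N)$.
\item In Case B, let $X=V$. Given a profile, let $E_v=\sum_{u\in\Gamma_v}(z_u-rp_u)_+$ and $e_v=\min\{M,E_v\}/d_v$.
\end{itemize}

\begin{lemma}\label{lem:profile}
We have $|X|=n-o(n)$. There is a profile with $q_v=0$ for $v\notin X$, and with
\begin{equation}\label{eq:mf}
   0<q_v\le\tz_v,\qquad z_vT_v=rP_v/d_v+e_v\qquad\text{for }v\in X.
\end{equation}
\end{lemma}

Fix such a profile. Among the numbers $\delta^{-3\cdot4^i}$, $0\le i<\delta^{-3}$, choose $L$ so that the vertices with $L<z_v\le L^4$ have total $q$-value $O(\delta^3N)$. Define the following subsets of $X$:
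\[
   K=\{z_v\le L\},\qquad B=\{z_v>L,\ g_v\geq Z^2/L\},\qquad U_1=\{v\in B:z_v>L^4\}.
\]
We think of $K$ as the core. Put $C_0=q(K)+\sqrt\delta N$ and $C_1=q(U_1)+\delta N$. We have
\begin{equation}\label{eq:rest}
   |K|=O(LN),\qquad\vol(V\setminus(K\cup B))=O(nZ/L).
\end{equation}
Indeed, $d_v\le2q_vZ^2/L$ for $v\in X\setminus(K\cup B)$, and $d_v\le D\tz_v$ for $v\notin X$.

Call a vertex $h$ \emph{ordinary} if $d_h^K\geq(1-\delta)d_h$. Call it \emph{giant} if $d_h\geq L^2N$ and $d_h^{U_1}\geq(1-\delta)d_h$. Call all other vertices \emph{exceptional}.

Every vertex $h$ of degree at least $Z^{1.8}$ lies in $X$ and has $z_hT_h\le r+o(1)$. This applies to the giants and to the neighbors of good vertices. To each good $u\in X$ we assign a \emph{parent} $h(u)\in\Gamma_u$, chosen to maximize $p_hd_h$ in Case A and $g_h$ in Case B. By \eqref{eq:mf}, $g_uT_u=rP_u$ in Case A, and $g_uT_u\le r\sum_{h\in\Gamma_u}z_h$ in Case B. So for $h=h(u)$,
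\begin{equation}\label{eq:parent}
   g_u\le rp_hd_h\ \text{ in Case A},\qquad g_u\le rg_h\ \text{ in both cases}.
\end{equation}
Given a set $U$ of good vertices of $X$, the \emph{load} $\sigma_h$ is the sum of $z_u$ over the $u\in U$ with parent $h$. By \eqref{eq:parent}, every parent satisfies
\begin{equation}\label{eq:load}
   \sigma_h\le rg_hT_h\le(r^2+o(1))\,d_h\le2d_h .
\end{equation}
By Cauchy--Schwarz, a set $A$ of good vertices of $X$ has $|A|^2\le2q(A)\sum_{u\in A}z_u$. Hence we have the following \emph{deletion rule}: removing from $U$ the children of parents of total load $O(\delta nZ)$ removes only $O(\sqrt\delta n)$ vertices.

\begin{lemma}\label{lem:flow}
Let $A_h=\sum_{u\in\Gamma_h\cap B}z_u$. Then $\sum_h(A_h-2M)_+/d_h=O(Z^2)$.
\end{lemma}

\begin{lemma}\label{lem:struct}
\textup{(a)} Every giant $h$ has $\sum_{u\in\Gamma_h\cap U_1}z_u\geq(1-O(\delta))\,d_h^2/C_1$.
\textup{(b)} No good vertex of $U_1$ has a giant parent.
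\textup{(c)} All but $O(\sqrt\delta n)$ vertices are good, lie in $X$, have degree at most $M$, and have an ordinary or giant parent.
\end{lemma}

\begin{lemma}\label{lem:load}
There is a set $U$ of $(1-O(\sqrt\delta))n$ vertices as in Lemma~\ref{lem:struct}(c) for which the total loads $Z_{\rm o}$ of the ordinary vertices and $Z_{\rm g}$ of the giants satisfy
\[
   Z_{\rm o}+\frac{C_0}{2C_1}Z_{\rm g}\le(1+O(\sqrt\delta))\,r^2\kappa\,C_0^2 .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:opt} (Assuming Lemmas~\ref{lem:profile}--\ref{lem:load})}

Let $Z_1$ and $Z_2$ be the sums of $z_u$ over $U\cap U_1$ and $U\setminus U_1$. Let $C_2=q(U\setminus U_1)$ and $m=\min\{1,C_0/(2C_1)\}$. Lemma~\ref{lem:struct}(b) gives $Z_1+mZ_2\le Z_{\rm o}+mZ_{\rm g}$. On $U$ we have $1/q_u=(1+o(1))z_u$. So by Cauchy--Schwarz and Lemma~\ref{lem:load},
\[
   |U|^2\le(1+o(1))(C_1+C_2/m)(Z_1+mZ_2)\le(1+O(\sqrt\delta))\,r^2\kappa\,C_0^2(C_1+C_2/m).
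\]
The product $C_0^2(C_1+C_2/m)$ equals either $C_0^2(C_1+C_2)$ or $C_1(C_0^2+2C_0C_2)$, and the latter is at most $C_1(C_0+C_2)^2$. By AM--GM, both are at most $\frac4{27}(C_0+C_1+C_2)^3$. Moreover $C_0+C_1+C_2\le n\zeta+O(\sqrt\delta N)$ by \eqref{eq:mf}. Since $4r^2\kappa=r\eps^2$, we conclude that
\[
   n\zeta\geq(3-O(\sqrt\delta))\big(n^2/(r\eps^2)\big)^{1/3}.
\]
As $\delta$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Lemma~\ref{lem:profile}: The Branching Equations}

In Case A, a good vertex outside $X$ has degree at most $Z^{0.8}$, and it has a neighbor $h$ with $T_h<3/\eps$. By \eqref{eq:apriori}, such vertices $h$ have total temperature $O(N)$. So there are $O(NZ^{0.8})=o(n)$ good vertices outside $X$.

In both cases, set $q_v=0$ outside $X$ and consider the box
\[
   (1/\tz_v-1)_+\le z_v\le(r+1+M/d_v)/T_v\qquad(v\in X).
\]
By \eqref{eq:apriori} it is non-empty, and the continuous map $z_v\mapsto\max\{1/\tz_v-1,\ (rP_v/d_v+e_v)/T_v\}$ sends it into itself. Take a fixed point, which exists by Brouwer's theorem. It satisfies $0<q_v\le\tz_v$ and $z_vT_v\geq rP_v/d_v+e_v$ on $X$.

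Let $\Psi(S)\geq1/M$. Then $S\subseteq X$, and for $v\in S$ we have $\sum_{u\in S\setminus\{v\}}z_u\le1/\Psi(S\setminus\{v\})\le Mq_v$. We claim that
\[
   \sum_{v\in S}\frac1{d_v}\sum_{u\in\Gamma_v\cap S}(z_u-rp_u)\le\sum_{v\in S}e_v .
\]
In Case B this holds term by term. In Case A we may assume $|S|\geq2$. If $\ell_v\geq D$, the term of $v$ is at most $Mq_v/d_v\le M/D$. Otherwise every neighbor $u$ of $v$ has $z_u\le3/T_u\le\eps$, and the term is at most $0$. At most one vertex of $S$ lies outside $R$, so the right side is at least $|S|M/D$. This proves the claim.

By \eqref{eq:drift}, $\Psi$ is therefore a submartingale until extinction occurs or $\Psi<1/M$. One of these happens almost surely, because the existence of two good vertices implies $\Psi(V)<1/M$. Optional stopping gives $q_v\le\zeta_v+1/M<\tz_v$. Thus $z_v>1/\tz_v-1$, and the fixed point satisfies \eqref{eq:mf}. \qed

\subsection{Proof of Lemma~\ref{lem:flow}: Flow out of the Core}\label{sec:flow}

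\paragraph{Case A.} Let $B^+=\{u\in X:g_u\geq\frac12D\log n\}\supseteq B$. Vertices outside $X$ have degree at most $2D$. So for $u\in B^+$ we have $d_u^{V\setminus X}\le2DT_u=o(g_uT_u)$, and \eqref{eq:mf} gives $(1-o(1))z_uT_u\le rP_u^X/d_u+e_u$. Furthermore
\[
   \sum_uP_u^X/d_u=\sum_{v\in X}p_vT_v\le\sum_{v\in X}q_v(r+e_v)=O(N).
\]
Hence
\begin{equation}\label{eq:flowA}
   \sum_{u\in B^+}z_uT_u=O(N),\qquad\sum_{u\in B^+\setminus K}T_u=O(N/L).
\end{equation}
The lemma follows, since $\sum_hA_h/d_h=\sum_{u\in B}z_uT_u$.

\paragraph{Case B.} Let $a_u=\max\{z_u,rp_u\}$. For a level $\gamma>0$ define
\[
   \Delta_v(\gamma)=\sum_{u\in\Gamma_v}(a_u-\gamma/d_u)_+-(g_v-\gamma)_+T_v,\qquad F(\gamma)=\sum_v\frac{\Delta_v(\gamma)}{d_v}.
\]
By \eqref{eq:mf},
\begin{equation}\label{eq:Delta}
   \Delta_v(\gamma)=
   \begin{cases}
   \sum_{u\in\Gamma_v}(a_u-\gamma/d_u)_+&\text{if }g_v\le\gamma,\\[2pt]
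   (E_v-M)_++\sum_{u\in\Gamma_v}(\gamma/d_u-a_u)_+&\text{if }g_v>\gamma.
   \end{cases}
\end{equation}
In particular $\Delta_v(\gamma)\geq0$.

\begin{claim}\label{clm:F}
For $\gamma_*=\delta Z^2/L$ we have $F(\gamma_*)\le(1+O(\delta))\,\eps^2C_0/4$.
\end{claim}
\begin{proof}
Exchanging sums gives $F(\gamma)=\sum_u\big[(a_u-\gamma/d_u)_+-(z_u-\gamma/d_u)_+\big]T_u$. The bracket is non-increasing in $\gamma$, and it is at most $a_u-z_u=p_u(\eps-z_u)_+$. It vanishes outside $W=\{u:z_u<\eps,\ g_u>\gamma/2\}$. So $F$ is non-increasing, and
\begin{equation}\label{eq:source}
   F(\gamma)\le\sum_{u\in W}\sum_{v\in\Gamma_u}\frac{\min\{\eps^2/4,\ \eps z_u\}}{d_v}.
\end{equation}
Let $\gamma\in[\gamma_*/4,\gamma_*]$. Then $|W|=O(N)$, and each $u\in W$ has $d_u\geq\gamma/(2\eps)\geq M$ and therefore $z_uT_u\le3$. Thus $F(\gamma)=O(\eps N)$. For a better bound we cover the pairs $(u,v)$ in \eqref{eq:source} by four classes.

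(i) $z_v\le\delta$. These pairs contribute at most $\frac{\eps^2}4|\{v:z_v\le\delta\}|\le\frac{\eps^2}4(1+\delta)C_0$.

(ii) $d_u\geq N/\delta$. All but $O(N)$ neighbors of $u$ have $z_v\geq1$, and each of those adds at least $2/5$ to $E_u$. So $\Delta_u(\gamma/2)\geq d_u/3$. As $\eps z_uT_u\le3\eps$, these pairs contribute at most $9\eps F(\gamma/2)$.

(iii) $z_v>\delta$ and $g_v\geq g_u/8$. Here $z_u/d_v\le8z_v/d_u$ and $z_v\le(4/\delta)(z_v-rp_v)$. These pairs contribute at most
\[
   O_\delta(\eps)\sum_{u\in W}\frac{E_u}{d_u}\le O_\delta(\eps)\Big(F(\gamma/2)+\frac{2\eps M|W|}\gamma\Big)=O_\delta(\eps)F(\gamma/2)+o(\eps^2N).
\]

(iv) $d_u<N/\delta$ and $g_v<g_u/8$. Choose $\gamma_i=2^{i-1}\gamma$, $i\geq0$, with $\gamma_i<g_u\le2\gamma_i$. Since $g_u\le\eps N/\delta$, only $O_\delta(\log(1/\eps))$ values of $i$ occur. From $a_v\le2z_v$ we get $\gamma_i/d_v-a_v\geq g_u/(4d_v)$. So by \eqref{eq:Delta}, the sum of $z_u/d_v$ over these $v$ is at most $4\Delta_u(\gamma_i)/d_u$. These pairs contribute $O_\delta(\eps\log(1/\eps))F(\gamma/2)$.

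Altogether $F(\gamma)\le\frac{\eps^2}4(1+\delta)C_0+o(\eps^2N)+O_\delta(\eps\log(1/\eps))F(\gamma/2)$. Apply this with $\gamma=\gamma_*$ and with $\gamma=\gamma_*/2$, and then use $F(\gamma_*/4)=O(\eps N)$.
\end{proof}

Write $\Delta_h=\Delta_h(\gamma_*)$, and call $v$ \emph{high} if $g_v\geq Z^2/L$. A high vertex has $a_v-\gamma_*/d_v\geq(1-\delta)z_v$, and a vertex outside $K$ has $z_v-rp_v\geq(1-\delta)z_v$. So by \eqref{eq:Delta}, every $h$ satisfies at least one of
\begin{equation}\label{eq:two}
   \Delta_h\geq(1-\delta)\sum_{v\in\Gamma_h\text{ high}}z_v,\qquad
   \Delta_h\geq(1-\delta)\sum_{v\in\Gamma_h\setminus K}z_v+\sum_{v\in\Gamma_h\cap K}p_v(z_v-\eps)_+-M .
\end{equation}
Either way $\Delta_h\geq(1-\delta)A_h-M$, so $(A_h-2M)_+\le2\Delta_h$. The lemma follows from Claim~\ref{clm:F}. \qed

\subsection{Proof of Lemma~\ref{lem:struct}: Ordinary and Giant Vertices}

Part (a) follows from Cauchy--Schwarz, since $z_u\geq(1-\delta)/q_u$ on $U_1$. A giant also has $A_h\geq d_h\geq Z^2$, which is much larger than $M$. So (a) and Lemma~\ref{lem:flow} show that the giants have volume $O(NZ^2)=O(nZ)$.

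Next we show that the exceptional vertices have volume $O(\delta nZ)$. If $d_h\geq L^2N$, then $d_h^K\le\delta d_h/3$ by \eqref{eq:rest}. Hence an exceptional $h$ satisfies one of the following:
\[
   d_h^{V\setminus(K\cup B)}\geq\delta d_h/3;\qquad d_h^{B\setminus U_1}\geq\delta d_h/3;\qquad d_h^{U_1}\geq\delta d_h/3\ \text{ and }\ d_h<L^2N .
\]
Vertices of the first kind have volume $O(nZ/(\delta L))$ by \eqref{eq:rest}. For the other two kinds we have $A_h\geq\delta Ld_h/3$ and $A_h=\Omega(d_h^2/(\delta N))$. For the second kind the latter bound follows from Cauchy--Schwarz and $q(B\setminus U_1)=O(\delta^3N)$. For the third it follows from $z_u>L^4$ on $U_1$. If $A_h\le4M$, then $d_h\le12\delta Z$. If $A_h>4M$, then $d_h=O(\delta N)(A_h-2M)/d_h$. Summing and using Lemma~\ref{lem:flow} gives the bound $O(\delta nZ)$.

An ordinary vertex has $d_h=O(LN)$, so
\[
   d_h^{U_1}\le L^{-4}A_h\le L^{-4}\big(2M+O(LN)(A_h-2M)_+/d_h\big).
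\]
Summing $d_h^{U_1}$ over vertices of all three types now gives $\vol(U_1)=O(nZ)$.

For (b), a giant $h$ has $T_h\geq(d_h^{U_1})^2/\vol(U_1)=\Omega(d_h^2/(nZ))$. Since $z_hT_h\le2$, we get $g_h=O(nZ/d_h)=O(Z^2/L^2)$. By \eqref{eq:parent}, its children have $g_u<Z^2/L$, so they are not in $U_1$.

For (c), every good vertex of $X$ lies in $U_1$ or outside $K\cup B$. These vertices therefore have volume $O(nZ)$, and only $O(\delta n)$ of them have degree above $M$. The children of exceptional vertices are handled by \eqref{eq:load} and the deletion rule. \qed

\subsection{Proof of Lemma~\ref{lem:load} in Case B: Vanishing Advantage}

Start with the set $U$ given by Lemma~\ref{lem:struct}(c). Delete the vertices whose parent is not in $R$. By \eqref{eq:apriori} there are at most $M\sum_{h\notin R}T_h=O(N\sqrt M)=o(n)$ of them. Let $P_h^-$ be the sum of $p_v$ over the neighbors of $h$ that are not high. Since $p_vd_v=q_vg_v$, we have $\sum_hP_h^-=O(nZ/L)$. Also $|R|M=o(nZ)$. By the deletion rule, we may assume that every remaining parent has $P_h^-+M\le\delta\sigma_h$.

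Let $h$ be an ordinary parent, and let $P$ be the sum of $p_v$ over its high neighbors in $K$. Then $P_h=P+P_h^-+P_h^B$ and $P_h^B\le\delta d_h$. By \eqref{eq:load} and \eqref{eq:mf}, $\sigma_h\le r^2P_h+rM$. Also $(1-\delta)d_h\le C_0+P+P_h^-$ and $P_h^-\le2\delta d_h$. As $r\to1$, these give
\[
   \sigma_h\le(1+O(\delta))(P+P_h^B),\qquad d_h\le(1+O(\delta))(C_0+P).
\]
We have $z_v=p_v+p_v^2/q_v$ and $p_vz_v=p_v^2/q_v$. The sum of $p_v^2/q_v$ over the high neighbors of $h$ in $K$ is at least $P^2/C_0$. The children of $h$ lie outside $K$. So each of the two bounds in \eqref{eq:two} implies
\[
   \Delta_h\geq(1-O(\delta))\big(\sigma_h+(P^2/C_0-\eps P)_+\big).
\]
We deduce that $\Delta_h/d_h\geq(1-O(\sqrt\delta))\sigma_h/C_0$. This is immediate if $P\le\sqrt\delta C_0$. Otherwise $P_h^B=O(\sqrt\delta P)$, so $\sigma_h\le(1+O(\sqrt\delta))P$, and then $\Delta_h\geq(1-O(\sqrt\delta))\sigma_h(1+P/C_0)$.

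For a giant $h$, the bound $\Delta_h\geq(1-\delta)A_h-M$, Lemma~\ref{lem:struct}(a) and \eqref{eq:load} give $\Delta_h/d_h\geq(1-O(\delta))\sigma_h/C_1$. Summing over all parents and applying Claim~\ref{clm:F}, we obtain
\[
   Z_{\rm o}/C_0+Z_{\rm g}/C_1\le(1+O(\sqrt\delta))\,\eps^2C_0/4 .
\]
Since $\eps^2/4\le r^2\kappa$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:load} in Case A: Constant Advantage}

We use the following deterministic inequality, proved in Sec.~\ref{sec:core}. In it, $\theta_x$ is the part of $q_x$ that is spent on supporting leaves.

\begin{lemma}\label{lem:core}
Let $1<r\le6/5$ and $K\subseteq V$. For $x\in K$, let $\theta_x,p_x,j_x,e'_x\geq0$ and $w_x>0$ satisfy
\begin{equation}\label{eq:corehyp}
   \theta_x+w_x+p_x=1,\qquad p_xT_x^K+j_x\le w_x\big(rP_x^K/d_x+e'_x\big).
\end{equation}
Put $Q=\sum_x\theta_xP_x^Kd_x^K/d_x$, $J=\sum_xj_x$ and $\EE=\sum_xe'_x$. Then for every $C_0\geq\sum_x(\theta_x+w_x)$,
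\[
   Q+\tfrac r2\,C_0J\le\kappa C_0^2+2C_0\EE .
\]
\end{lemma}

Start again with the set $U$ of Lemma~\ref{lem:struct}(c), and delete the vertices whose parent is not in $K$. Parents outside $K\cup B$ are covered by \eqref{eq:rest}, \eqref{eq:load} and the deletion rule. Parents in $B$ have at most $M\sum_{h\in B}T_h=O(\delta n)$ children, by \eqref{eq:flowA}.

For $x\in K$, let $\sigma'_x=\sigma_x$ if $x$ is ordinary, and $\sigma'_x=0$ otherwise. Define
\[
   \theta_x=\frac{\sigma'_x}{rg_xT_x},\qquad w_x=q_x-\theta_x,\qquad j_x=p_xT_x^{V\setminus K}-\frac{\sigma'_x}{rd_x},\qquad e'_x=e_x+\frac{rd_x^{V\setminus K}}{d_x},
\]
with $\theta_x=0$ if $\sigma'_x=0$. By \eqref{eq:parent}, a child $u$ of $x$ has $z_u/(rd_x)\le p_x/d_u$, so $j_x\geq0$. Also $p_xT_x^K+j_x=w_xz_xT_x$. If $\sigma'_x>0$, the left side is positive because $x$ is ordinary, so $w_x>0$. Hence \eqref{eq:corehyp} follows from \eqref{eq:mf}. We now estimate $\EE$, $Q$ and $J$.

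Let $Y=\{v:\ell_v<D\log n\}$. A vertex outside $K\cup Y$ lies in $X$ and has $g_v\geq\ell_v/2$, so $V\setminus K\subseteq Y\cup(B^+\setminus K)$. By \eqref{eq:flowA}, $\sum_xd_x^{B^+\setminus K}/d_x=O(N/L)$. Each $x\in K$ has $\tz_x\geq1/(1+L)$, so it is not good and $\ell_x\geq D$. By \eqref{eq:gap}, all but $o(N)$ vertices of $K$ have degree at least $D\log^2n/(1+L)$. Since $\vol(Y)=O(ND\log n)$, we get $\sum_{x\in K}d_x^Y/d_x=o(N)$. Therefore $\EE=O(\delta N)$.

An ordinary $x\in K$ has $e'_x=O(\delta)$ and $d_x\le2(C_0+P_x^K)$. Thus
\begin{equation}\label{eq:Zo}
   Z_{\rm o}=r\sum_x\theta_xg_xT_x\le r\sum_x\theta_x\big(rP_x^K+e'_xd_x\big)\le(1+O(\delta))\,r^2Q+O(\delta C_0^2).
\end{equation}

Finally, $J$ is a sum of non-negative terms, one for each $u\notin K$. The term of $u$ is $P_u^K/d_u$, less $z_u/(rd_{h(u)})$ if $u\in U$ and $h(u)$ is ordinary. We keep only the terms with $u\in U_1$. For these,
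\[
   rP_u^K/d_u\geq z_uT_u-e_u-rd_u^{V\setminus K}/d_u .
\]
The subtracted quantities sum to $O(\delta N)$ over $U_1$, by \eqref{eq:flowA} and because $d_u^Y\le2DT_u\log n=o(g_uT_u)$. Let $H$ be the set of giants. An ordinary parent is not in $H$, so Lemma~\ref{lem:struct}(a) and \eqref{eq:load} give
\begin{equation}\label{eq:Zg}
   rJ+O(\delta N)\geq\sum_{u\in U_1}z_uT_u^H\geq(1-O(\delta))\frac{\vol(H)}{C_1}\geq(1-O(\delta))\frac{Z_{\rm g}}{r^2C_1}.
\end{equation}
Substitute \eqref{eq:Zo} and \eqref{eq:Zg} into Lemma~\ref{lem:core}. As $\kappa=\Theta(1)$ and $\delta N\le\sqrt\delta C_0$, this proves Lemma~\ref{lem:load}. \qed

\subsection{Proof of Lemma~\ref{lem:core}: The Capacity of a Core}\label{sec:core}

The notation introduced here is local to this subsection. We add up the inequalities \eqref{eq:corehyp} with multipliers chosen so that nothing is lost for the clique of $A_{n,r}$. Let
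\begin{gather*}
   \pi=\frac{r-1}{r+1},\qquad c_0=1+\pi,\qquad\xi_0=r\pi,\qquad\psi=\frac{r(r^2+1)}2,\qquad f_0=\psi\pi^2,\\
   \alpha=\psi-\xi_0,\qquad\beta=\alpha-r,\qquad\omega=\frac{1+\pi^2}2,\qquad\nu=\omega-\xi_0 .
\end{gather*}
Then $r=c_0/(1-\pi)$ and $\kappa=\pi^2/(1-\pi^2)$. For $C\geq1$, let
\[
   \lambda=\lambda(C)=f_0\,\frac\omega\nu\Big(\frac{c_0}C\Big)^{1-\pi},\qquad\mu=\mu(C)=\frac{2rf_0}C .
\]
From $r\le6/5$ we get
\begin{gather*}
   \pi\le\tfrac1{11},\qquad\psi\le\min\{1.464,\ 1.1\alpha\},\qquad1\le\alpha\le1.355,\qquad\beta\geq\eps/2,\\
   0.395\le\nu\le\tfrac12,\qquad\omega/\nu\le1+3.04\pi .
\end{gather*}
Note that $f_0\le\psi\kappa$, $\mu C=2c_0^2\psi\kappa$, and $\lambda/\mu=\frac{\omega(1-\pi)}{2\nu}(C/c_0)^\pi\le0.581\,C^{1/11}$. Therefore
\begin{equation}\label{eq:num}
   \lambda\le2.04\kappa,\qquad\mu C\le\min\{0.03,\ 2.62\alpha\kappa\},\qquad\lambda\le\tfrac58\mu\ \text{ if }C\le2.04 .
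\end{equation}
We need two elementary inequalities, which are proved at the end.

\begin{claim}\label{clm:f}
For $\xi\geq0$, $c\geq1$ and $0\le y<1$,
\[
   (\eps\alpha-\beta\xi)\,y-(1+\xi)\,c\,\frac{y^2}{1-y}\le\lambda(c)\,\frac\nu{\nu+\xi}.
\]
\end{claim}

\begin{claim}\label{clm:D}
For $C\geq1$ and $0<P\le\xi$,
\[
   \DD:=\kappa C^2\,\frac{\alpha+\xi}{C+P}+\mu\Big(\frac{\kappa C^2}P-C+1\Big)-\lambda\Big(1-\frac P{\nu+\xi}\Big)\geq0 .
\]
\end{claim}

We may assume $K\neq\emptyset$. Give each vertex the mass $1/(C_0-\sum_x\theta_x)$, and from now on weight all sums over vertices, including degrees, by this mass. The hypothesis \eqref{eq:corehyp} is unchanged, and the conclusion is homogeneous. Now $\sum_xw_x\le1$, and $C_0$ becomes $C=1+t$, where $t=\sum_x\theta_x$.

Let $\xi_x=p_x/w_x$. Let $t_x$, $b_x$, $P_x$ and $S_x$ be the sums of $\theta_v$, $w_v$, $p_v$ and $p_v\xi_v$, respectively, over $v\in\Gamma_x\cap K$. Then $d_x^K=t_x+b_x+P_x$, $t_x\le t$ and $b_x\le1$. By Cauchy--Schwarz, $b_xS_x\geq P_x^2$.

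Multiply \eqref{eq:corehyp} by $\alpha+\xi_x$ and sum over $x$. We have $\sum_x(\alpha+\xi_x)p_xT_x^K=\sum_x(\alpha P_x+S_x)/d_x$. Splitting each term of the last sum according to $1=\theta_x+w_x(1+\xi_x)$, we obtain
\begin{equation}\label{eq:flux}
   \alpha J+\sum_x\theta_x\frac{\alpha P_x+S_x}{d_x}\le\sum_xw_x\frac{(\eps\alpha-\beta\xi_x)P_x-(1+\xi_x)S_x}{d_x}+\alpha\EE .
\end{equation}
If $P_x>0$ and $y=P_x/d_x^K$, then
\[
   \frac{S_x}{d_x^K}\geq\frac{t_x+b_x}{b_x}\cdot\frac{y^2}{1-y}\geq(1+t_x)\frac{y^2}{1-y}.
\]
So by Claim~\ref{clm:f} and $d_x\geq d_x^K$, the fraction on the right of \eqref{eq:flux} is at most $\lambda(1+t_x)\,\nu/(\nu+\xi_x)$. This is also true if $P_x=0$. Note further that
\begin{equation}\label{eq:crude}
   \frac{\alpha P_x+S_x}{C+P_x}\geq\frac{P_x(1+P_x)}{C+P_x}\geq\frac{P_x}C .
\end{equation}

If $C\geq2.04$, then \eqref{eq:flux}, \eqref{eq:crude} and \eqref{eq:num} give $\alpha J+Q/C\le\lambda(1)+\alpha\EE\le\kappa C+\alpha\EE$, and we are done. So assume $C<2.04$, and write $\lambda=\lambda(C)$.

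We have $\lambda(1+t_x)\le\lambda C/(1+t_x)\le\lambda(1+t-t_x)$, and $\sum_xw_xt_x=\sum_x\theta_xb_x$. Thus \eqref{eq:flux} implies
\begin{equation}\label{eq:flux2}
   \alpha J+\sum_x\theta_x\Big(\frac{\alpha P_x+S_x}{d_x}-\lambda(1-b_x)\Big)\le F+\alpha\EE,\qquad F:=\lambda\Big(1-\sum_x\frac{p_x}{\nu+\xi_x}\Big).
\end{equation}
Let $\Theta=\max\{1/C,\ (F+\mu t)/(\kappa C^2)\}$. By \eqref{eq:num}, $F+\mu t\le\mu(C-\frac38)\le\frac58\mu C^2$, and hence $\Theta\le5\alpha/(3C)$. We show that for every $x$,
\begin{equation}\label{eq:hub}
   \frac{\alpha P_x+S_x}{d_x}-\lambda(1-b_x)+\mu\geq\Theta P_x\frac{d_x^K}{d_x}.
\end{equation}
Together with \eqref{eq:flux2}, this gives $\alpha J+\Theta Q\le\Theta\kappa C^2+\alpha\EE$. The lemma then follows, because $\frac r2C\le\frac35C\le\alpha/\Theta\le2C$.

To prove \eqref{eq:hub}, drop the index $x$. Since $\mu\geq\lambda$, we may assume $P>0$. Let $\xi=S/P\geq P$, $g=P(\alpha+\xi)/(C+P)$ and $d'=t+b+P\geq d^K$. Then $(\alpha P+S)/d'=g+(1-b)g/d'$. Using $\mu\geq\lambda$ again, it suffices to show that
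\begin{equation}\label{eq:hub2}
   g+(1-b)(g/d'-\lambda)+\mu\geq\Theta P .
\end{equation}
Jensen's inequality over the neighbors of $x$ gives $F\le\lambda(1-P/(\nu+\xi))$. So Claim~\ref{clm:D} and \eqref{eq:crude} give $g+\mu\geq\Theta P$. This proves \eqref{eq:hub2} if $g\geq\lambda d'$.

If $g<\lambda d'$, then $P/C<\lambda(C+P)$ by \eqref{eq:crude}. As $\lambda C\le\frac58\cdot0.03$, this forces $P<0.02C$. Hence $\Theta P\le1.7g$ and $d'<2.09$. The left side of \eqref{eq:hub2} minus the right side is then at least $\mu-\lambda+g/d'-0.7g$. This expression is linear in $g$, and it is non-negative at $g=0$ and at $g=\lambda d'$ because $\mu\geq1.6\lambda$. \qed

\paragraph{Proof of Claim~\ref{clm:f}.}
Let $a(\xi)=\eps\alpha-\beta\xi$. We may assume $a(\xi)>0$. Direct substitution gives
\[
   a(\xi_0)=(2-\pi)\pi\psi,\qquad(1+\xi_0)c_0=(1-\pi)^2\psi .
\]
Put $A=a(\xi)/a(\xi_0)$, $A'=(1+\xi)c/((1+\xi_0)c_0)$ and $v=y/\pi$. The function $y^{\pi/(1-\pi)}(1-y)$ is largest at $y=\pi$, so $1/(1-y)\geq v^{\pi/(1-\pi)}/(1-\pi)$. Hence the left side of the claim is at most
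\[
   f_0\big((2-\pi)Av-(1-\pi)A'v^{(2-\pi)/(1-\pi)}\big)\le f_0\,A^{2-\pi}(A')^{\pi-1}=\frac{f_0\,(c_0/c)^{1-\pi}}{h(\xi)},
\]
by weighted AM--GM, where $h(\xi)=A^{\pi-2}\big((1+\xi)/(1+\xi_0)\big)^{1-\pi}$. With $k_1=\beta/a(\xi)\geq1/3$ and $k_2=1/(1+\xi)\le1$, we have
\[
   h''/h=(2-\pi)k_1^2-(1-\pi)k_2^2+\big((2-\pi)k_1+(1-\pi)k_2\big)^2\geq k_1^2-\pi>0 .
\]
Moreover $h(\xi_0)=1$ and $h'(\xi_0)=(\psi-r)/(\pi\psi)=1/\omega$. By convexity, $h(\xi)\geq(\nu+\xi)/\omega$. \qed

\paragraph{Proof of Claim~\ref{clm:D}.}
Let $y=P/(C+P)$. We first reduce to the case $\xi=P$.

Suppose that $P>C/9$, and vary $P$ and $\xi$ while keeping $v=P/(\nu+\xi)$ fixed. Up to an additive constant, $\DD=\kappa C\big((\alpha-\nu)(1-y)+Cy/v+\mu/y\big)$. Since $\xi\geq P$, we have $C/v\geq C+\nu(1/y-1)$. So
\[
   \frac1{\kappa C}\frac{\partial\DD}{\partial y}\geq-0.355+\frac{0.395}y-\frac{0.03}{y^2}>0\qquad\text{for }\tfrac1{10}\le y\le1 .
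\]
We may therefore decrease $P$ until $\xi=P$ or $P=C/9$. Suppose next that $\rho=P/C\le1/9$. Then
\[
   \kappa(\nu+\xi)^2\geq\kappa(0.395+\rho)^2\geq2.04\kappa\,\rho(1+\rho)\geq\lambda\rho(1+\rho),
\]
which says that $\partial\DD/\partial\xi\geq0$. So we may decrease $\xi$ to $P$.

Now let $\xi=P$. Put $s=c_0/C\in(0,c_0]$ and $u=c_0y/(1-y)$. Then $\DD/f_0$ equals
\[
   \Phi(s,y)=\frac{a(1-y)}s+\frac{by}{s^2}+2r\kappa\Big(\frac1y-1\Big)-2r+(r+1)s-\frac{\omega s^{2-\pi}}{\nu s+u},
\]
where $b=2/(r^2+1)\in[0.81,1]$ and $a=(1-b\pi)/(1-\pi)\in[1,1.02]$. Using $r/\omega=r+2-b$, one checks that $\Phi$ and both of its first partial derivatives vanish at $(s,y)=(1,\pi)$.

Let $m=\nu+(c_0-\nu)y$. Then $m\geq c_0y$ and $m^2\geq4\nu(1-\nu)y\geq0.95y$. Expanding around $y=\pi$ with exact remainders,
\begin{align*}
   \Phi(1,y)&=\frac{(y-\pi)^2}{(1-\pi)^2}\Big(\frac2y-\frac{c_0(c_0-\nu)}{\omega m}\Big)\geq0.6\,\frac{(y-\pi)^2}y,\\
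   \Phi_s(1,y)&=(y-\pi)\Big(a-2b+\frac{rc_0y}{m^2}+\frac{r\pi(r/\omega-1)}m\Big).
\end{align*}
The last factor lies between $-1$ and $0.78+0.16/\sqrt y$. So $|\Phi_s(1,y)|\le\Lambda$, where $\Lambda=|y-\pi|/\sqrt y$.

With $\eta=u/(\nu s+u)\in[0,1]$, we also have
\[
   \frac{\partial^2}{\partial s^2}\,\frac{\omega s^{2-\pi}}{\nu s+u}
   =\frac{\omega(1-\eta)}{\nu s^{1+\pi}}\big((1-\pi+\eta)(\eta-\pi)-\eta(1-\eta)\big)
   \le\frac\omega\nu\cdot\frac{2\eta^2(1-\eta)}{s^{1+\pi}}\le\frac{0.38}{s^{1+\pi}}.
\]
The first two terms of $\Phi$ have combined second derivative at least $2/s^3$. Hence $\Phi_{ss}\geq(2-0.38\,s^{2-\pi})/s^3\geq1$ for $s\le12/11$. Taylor's theorem now gives
\[
   \Phi(s,y)\geq0.6\Lambda^2-\Lambda|s-1|+\tfrac12(s-1)^2\geq0 .\tag*{\qed}
\]

\section{Conclusion}\label{sec:concl}

A clique with pendant leaves is an asymptotically strongest undirected amplifier, from the threshold $r-1\gg n^{-1/2}$ up to $r=6/5$. It is not one for any fixed $r\geq4$. The number $6/5$ comes from the estimates in Lemma~\ref{lem:core}, and we have no reason to think that the optimal structure changes there. Locating the first change is an open problem. It is also open whether $n^{1/3}\zeta_n^*(r)$ converges for $r>6/5$, and what the limit of $\zeta_n^*(r)$ is when $(r-1)\sqrt n$ tends to a constant.

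\end{document}
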